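\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Pseudostable Hodge integrals from a zero locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the formula of Cavalieri, Gallegos, Ross, Van Over, and Wise that converts pseudostable Hodge integrals into intersection numbers on moduli spaces of stable curves. Differentials supported on elliptic tails form the kernel of a natural map from the stable Hodge bundle to the pseudostable one. We show that this kernel has the expected dimension and that its components have multiplicity one. Each component contributes one term of the formula.
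\end{abstract}

\maketitle

\section{Introduction}

Hodge integrals, the intersection numbers of $\lambda$ and $\psi$ classes on the moduli space of stable curves $\M_{g,n}$, are among the basic invariants of enumerative geometry. Their definition also makes sense on Schubert's moduli space of pseudostable curves $\M_{g,n}^\ps$ \cite{Schubert}, where cusps take the place of elliptic tails.

Cavalieri, Gallegos, Ross, Van Over, and Wise \cite{CGRVW} found a formula that reduces every pseudostable Hodge integral to an integral over $\M_{g,n}$. The formula has one term for each number of elliptic tails, but in their proof this simple shape appears only after extensive cancellation. \emph{The aim of this paper is to obtain the formula directly, by exhibiting its terms as the components of a single zero locus.}

\subsection{Statement of results}

Assume throughout that $g+n\geq 3$; these are the pseudostable indices of \cite{CGRVW}. For $0\leq k\leq g$, attaching $k$ elliptic tails at the last $k$ markings defines a map
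\[
\G^k:\M_{g-k,n+k}\times\M_{1,1}^{\times k}\rightarrow\M_{g,n},
\]
with $\G^0$ the identity. Write $p_0,p_1,\dots,p_k$ for the projections of the domain onto its factors. We prove the main theorem of \cite{CGRVW}.

\begin{result}[Theorem~\ref{thm:integrals}]\label{res:main}
Set
\[
\hat\lambda_j=\lambda_j+\sum_{k=1}^j\frac{1}{k!}\G^k_*\big(p_0^*\lambda_{j-k}\big)\in A^j(\M_{g,n}).
\]
Then every $F\in\Q[x_1,\dots,x_g,y_1,\dots,y_n]$ satisfies
\[
\int_{\M_{g,n}^\ps}F(\lambda_1,\dots,\lambda_g,\psi_1,\dots,\psi_n)=\int_{\M_{g,n}}F(\hat\lambda_1,\dots,\hat\lambda_g,\psi_1,\dots,\psi_n).
\]
\end{result}

As in \cite{CGRVW}, this comes from identities in the Chow ring: the contraction $\T:\M_{g,n}\to\M_{g,n}^\ps$ satisfies $\T^*\psi_i=\psi_i$ and $\T^*\lambda_j=\hat\lambda_j$ (Theorem~\ref{thm:classes}).

The proof has two steps. First, restricting a differential to the complement of the elliptic tails defines a map $\bE\to\T^*\bE$ of Hodge bundles. Near a curve with $r$ tails, it has matrix $\mathrm{diag}(t_1,\dots,t_r,1,\dots,1)$, where $t_a$ smooths the node of the $a$th tail. Second, we view this map as a section of a rank $g$ bundle on the projective completion of $\bE$. The section vanishes where
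\[
t_1z_1=\dots=t_rz_r=z_{r+1}=\dots=z_g=0.
\]
Solving $k$ of the first $r$ equations by $t_a=0$, and all remaining equations by $z_a=0$, gives the term of $\hat\lambda_j$ that involves $\G^k$.

\subsection{Context and earlier work}

The proof in \cite{CGRVW} compares the two Hodge bundles through a spectral sequence, computes the difference of their Chern characters by Grothendieck--Riemann--Roch, and returns to Chern classes by verifying a recursion for Bell polynomials. That verification uses the excess intersection formula for boundary strata and several telescoping sums. None of these steps is needed here, and no two boundary classes are ever multiplied.

We know of no other proof of the general formula. Cavalieri and Williams \cite{CW} take it as the starting point for their study of quadratic Hodge integrals, and the pullback of $\lambda_1$ is rederived tropically in the genus-one part of \cite{CMW}.

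Both of our steps have antecedents. That the differential on an elliptic tail, once rescaled, acquires a double pole on the rest of the curve is familiar from the theory of limit linear series. Hassett and Hyeon use differentials with such poles in their construction of $\T$ \cite[Section~3.4]{HH}, and our Theorem~\ref{thm:bundles} is a version in coordinates of \cite[Theorem~2.1]{CGRVW}. Comparing Chern classes through the degeneration of a bundle map is the idea of MacPherson's graph construction \cite[Section~18.1]{Fulton}, and the kernel cone of the map is used for this purpose by Liu \cite[Section~4]{Liu}. Equations of the shape $tz=0$ also govern the components of the space of genus-one stable maps \cite{HuLi}. What we add is the observation that, for the Hodge bundles, the kernel cone is a local complete intersection whose components are exactly the terms of Result~\ref{res:main}.

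\section{Pulling back $\psi$ and $\lambda$ classes}

We first recall the contraction $\T$ and the standard local description of the boundary of $\M_{g,n}$. We then put the map between the Hodge bundles in diagonal form (Theorem~\ref{thm:bundles}) and read off the Chern classes from its kernel (Theorem~\ref{thm:classes}). We work over an algebraically closed field of characteristic zero, and Chow groups have rational coefficients.

\subsection{Background on elliptic tails}

An \emph{elliptic tail} of a pointed curve is a connected, unmarked subcurve of arithmetic genus one that meets the rest of the curve in a single node. A connected, reduced, projective curve with distinct smooth marked points is \emph{pseudostable} if its singularities are nodes and cusps, its log canonical bundle is ample, and it has no elliptic tail. These curves form a smooth proper Deligne--Mumford stack $\M_{g,n}^\ps$, and replacing elliptic tails by cusps defines a birational morphism
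\[
\T:\M_{g,n}\rightarrow\M_{g,n}^\ps;
\]
see \cite[Theorem~1.1 and Section~3.1]{HH}, and \cite{CTV} for pointed curves. In families, the replacement has the following meaning. Let $\pi:\cC\to\M_{g,n}$ be the universal stable curve, and let $\hat\pi:\widehat\cC\to\M_{g,n}$ be the pullback along $\T$ of the universal pseudostable curve. There is a map $\cC\to\widehat\cC$ of pointed families that sends the locus $\cE$ of elliptic tails onto the locus $\Sigma$ of cusps and restricts to an isomorphism
\begin{equation}\label{eq:open}
\cC\setminus\cE\;\cong\;\widehat\cC\setminus\Sigma.
\end{equation}

Let $C$ be a stable curve with elliptic tails $E_1,\dots,E_r$. Since $g+n\geq3$, the tails are disjoint, and they are attached at nodes $q_1,\dots,q_r$ to a connected curve $C_0$ of genus $g-r$. The deformation theory of nodal curves \cite[Sections~XI.3 and XII.10]{ACG} gives an \'etale neighborhood $(U,u)$ of $[C]\in\M_{g,n}$ and functions $t_1,\dots,t_r$, forming part of a coordinate system on $U$ centered at $u$, with the following properties. Here $D_a=\{t_a=0\}$ and $D_I=\bigcap_{a\in I}D_a$, with $D_\emptyset=U$.
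\begin{enumerate}
\item[(C1)] Over $U$, the locus $\cE$ is the disjoint union of families of elliptic tails $\cE_a\to D_a$, for $1\le a\le r$, and the fiber of $\cE_a$ at $u$ is $E_a$.
\item[(C2)] \'Etale locally at $q_a$, the family $\cC_U$ is given by $xy=t_a$, and $\cE_a=\{y=0\}$.
\item[(C3)] The base change of $\G^k$ to $U$ is $\coprod D_{\{a_1,\dots,a_k\}}\to U$, where the union is over ordered $k$-tuples of distinct elements of $\{1,\dots,r\}$. On each piece, $p_i$ classifies the tail $\cE_{a_i}$ for $1\le i\le k$.
\end{enumerate}
The last property says that a point of the domain of $\G^k$ is a stable curve with an ordered list of $k$ of its tails. We call $U$ a \emph{chart} at $[C]$.

\subsection{$\psi$ and $\lambda$ classes}

On either moduli space, $\bL_i$ is the restriction of the relative dualizing sheaf to the $i$th marking, and the Hodge bundle $\bE$ is the pushforward of the relative dualizing sheaf. The latter is locally free of rank $g$ and commutes with base change, so $\T^*\bE=\hat\pi_*\omega_{\hat\pi}$. We put $\psi_i=c_1(\bL_i)$ and $\lambda_j=c_j(\bE)$.

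By the residue theorem, a section of the dualizing sheaf of a nodal curve has no pole at a separating node. This gives the usual splitting
\begin{equation}\label{eq:split}
(\G^k)^*\bE=p_0^*\bE\oplus p_1^*\bE\oplus\dots\oplus p_k^*\bE,
\end{equation}
in which each summand consists of the differentials on one piece of the curve, extended by zero. In particular, on a chart, the differentials supported on $\cE_a$ form a line subbundle of $\bE|_{D_a}$. We call it the \emph{Hodge line} of $\cE_a$.

We need two facts about Chern classes on a smooth stack $X$.
\begin{enumerate}
\item[(F1)] If a section of a rank $m$ bundle $V$ has zero scheme $Z$ of pure codimension $m$, then $[Z]=c_m(V)$ \cite[Proposition~14.1]{Fulton}.
\item[(F2)] If $V$ has rank $m+1$ and $h=c_1(\cO_{\bP(V)}(1))$, then $1,h,\dots,h^m$ is a basis of $A^*(\bP(V))$ over $A^*(X)$ \cite[Theorem~3.3]{Fulton}.
\end{enumerate}
We apply them only to quotient Deligne--Mumford stacks, where they hold just as for schemes \cite{EG,Vistoli}.

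\subsection{Comparing the bundles}

The only local computation in the paper is contained in the next result.

\begin{theorem}\label{thm:bundles}
The pullbacks of $\bL_i$ and $\bE$ along $\T$ are described as follows.
\begin{enumerate}
\item[(i)] $\T^*\bL_i\cong\bL_i$ for $1\le i\le n$.
\item[(ii)] There is a homomorphism $\varphi:\bE\to\T^*\bE$ on $\M_{g,n}$ with the following property. Every point has a chart with frames $e_1,\dots,e_g$ of $\bE$ and $f_1,\dots,f_g$ of $\T^*\bE$ such that $e_a|_{D_a}$ spans the Hodge line of $\cE_a$ for $a\leq r$, and
\[
\varphi(e_a)=\begin{cases}t_af_a & a\leq r,\\ f_a & a>r.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The markings avoid $\cE$, so (i) follows from \eqref{eq:open}.

For (ii), note that $\widehat\cC$ is flat with Gorenstein fibers over a smooth base. Hence it is Cohen--Macaulay and $\omega_{\hat\pi}$ is a line bundle. The locus $\Sigma$ is finite over a divisor of the base, so it has codimension two in $\widehat\cC$, and sections of $\omega_{\hat\pi}$ extend uniquely across it. Thus \eqref{eq:open} gives, for every \'etale $U\to\M_{g,n}$,
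\[
H^0(U,\T^*\bE)=H^0(\cC_U\setminus\cE,\;\omega_\pi).
\]
Define $\varphi$ to be restriction from $\cC_U$ to $\cC_U\setminus\cE$.

Now let $(U,u)$ be a chart at $[C]$, which we shrink as needed. For $a\leq r$, extend a generator of the Hodge line of $\cE_a$ to a section $e_a$ of $\bE$ over $U$. Extend a basis of $H^0(C_0,\omega_{C_0})\subseteq\bE|_u$ to sections $e_{r+1},\dots,e_g$. By \eqref{eq:split}, these $g$ sections form a basis at $u$, and hence a frame.

For $a\leq r$, the differential $e_a$ restricts to zero on the Cartier divisor $\{t_a=0\}$ of $\cC_U\setminus\cE_a$. Therefore $f_a=e_a/t_a$ is a regular section of $\omega_\pi$ away from $\cE_a$, and so it defines a section of $\T^*\bE$. For $a>r$, put $f_a=\varphi(e_a)$. It remains to show that $f_1,\dots,f_g$ are linearly independent at $u$, and we check this by restricting them to meromorphic differentials on $C_0$.

Fix $a\leq r$. In the coordinates (C2), the sheaf $\omega_\pi$ is generated by $dx/x=-dy/y$. Since $e_a$ vanishes along $\{x=0\}$, it is a multiple of $x\cdot dx/x$, say $e_a=v\,dx$. A nonzero section of $\omega_{E_a}\cong\cO_{E_a}$ has no zeros, so $v(q_a)\neq0$. Hence
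\[
f_a=\frac{v\,dx}{xy}=-v\,\frac{dy}{y^2}
\]
has a double pole at $q_a$ on $C_0$. Every other $f_b$ is a regular section of $\omega_\pi$ near $q_a$, so it has at most a simple pole there. A linear relation among the $f_b|_{C_0}$ therefore cannot involve $f_1,\dots,f_r$. The remaining $f_b|_{C_0}$ are a basis of $H^0(C_0,\omega_{C_0})$, so the relation is trivial.
\end{proof}

\begin{remark}
In these frames, the image of $\varphi^\vee$ consists of the functionals whose value on $e_a$ is divisible by $t_a$ for all $a\le r$. Restricting functionals to the Hodge lines therefore identifies the cokernel of $\varphi^\vee$ with $\G^1_*(p_1^*\bE^\vee)$. This recovers the exact sequence of \cite[Theorem~2.1]{CGRVW}, which we will not need.
\end{remark}

\subsection{Comparing the Chern classes}

We now compute the class of the kernel of $\varphi$ in two ways.

\begin{theorem}\label{thm:classes}
For $1\le i\le n$ and $0\le j\le g$, the following identities hold in $A^*(\M_{g,n})$:
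\[
\T^*\psi_i=\psi_i\qquad\text{and}\qquad
\T^*\lambda_j=\sum_{k=0}^j\frac{1}{k!}\G^k_*\big(p_0^*\lambda_{j-k}\big).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bundles}(i) gives the statement about $\psi_i$.

Let $P=\bP(\bE\oplus\cO)$ be the bundle of lines in $\bE\oplus\cO$ over $\M_{g,n}$, and let $h=c_1(\cO(1))$. We omit pullbacks to projective bundles from the notation. The composite
\[
\cO(-1)\longrightarrow\bE\stackrel{\varphi}{\longrightarrow}\T^*\bE
\]
is a section of $\T^*\bE\otimes\cO(1)$. Let $Z\subseteq P$ be its zero scheme. For $0\leq k\leq g$, let $\gamma_k:P_k\to P$ be the base change of $\G^k$, and use \eqref{eq:split} to define
\[
Z_k=\bP(p_1^*\bE\oplus\dots\oplus p_k^*\bE\oplus\cO)\subseteq P_k.
\]
This subbundle has codimension $g-k$, and it is the zero scheme of the projection $\cO(-1)\to p_0^*\bE$.

We claim that $Z$ has pure codimension $g$ and that there is an equality of cycles
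\begin{equation}\label{eq:cycles}
[Z]=\sum_{k=0}^g\frac{1}{k!}\,\gamma_{k*}[Z_k].
\end{equation}
Both assertions are \'etale local on $\M_{g,n}$, since \eqref{eq:cycles} concerns cycles and not just their classes. So we may work on a chart $U$ with the frames of Theorem~\ref{thm:bundles}. There $P=U\times\bP^g$, where $[z_0:\dots:z_g]$ denotes the line through $(z_1e_1+\dots+z_ge_g,\,z_0)$, and $Z$ is defined by
\begin{equation}\label{eq:local}
t_1z_1=\dots=t_rz_r=z_{r+1}=\dots=z_g=0.
\end{equation}
Thus $Z$ is the union, over all $I\subseteq\{1,\dots,r\}$, of the smooth loci
\[
W_I=D_I\times\big\{z_b=0\text{ for all }b\in\{1,\dots,g\}\setminus I\big\},
\]
each of codimension $g$. On a dense open subset of $W_I$, we have $z_a\neq0$ for $a\in I$ and $t_b\neq0$ for $b\in\{1,\dots,r\}\setminus I$. Near such points, \eqref{eq:local} reduces to the equations of $W_I$. Hence $[Z]=\sum_I[W_I]$.

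On the other hand, (C3) breaks $Z_k$ into one piece for each ordering of each $k$-element set $I$. Over $D_I$, the bundle $p_1^*\bE\oplus\dots\oplus p_k^*\bE$ is spanned by the $e_a$ with $a\in I$, so $\gamma_k$ maps each such piece isomorphically onto $W_I$. Hence $\gamma_{k*}[Z_k]=k!\sum_{|I|=k}[W_I]$, and the claim follows.

By (F1), we have
\begin{align*}
[Z]&=c_g\big(\T^*\bE\otimes\cO(1)\big)=\sum_{j=0}^g(\T^*\lambda_j)\,h^{g-j},\\
[Z_k]&=c_{g-k}\big(p_0^*\bE\otimes\cO(1)\big)=\sum_{j=k}^{g}(p_0^*\lambda_{j-k})\,h^{g-j}.
\end{align*}
Substitute these into \eqref{eq:cycles}. The projection formula and the compatibility of proper pushforward with flat pullback give
\[
\sum_{j=0}^g(\T^*\lambda_j)\,h^{g-j}=\sum_{j=0}^g\bigg(\sum_{k=0}^j\frac{1}{k!}\G^k_*\big(p_0^*\lambda_{j-k}\big)\bigg)h^{g-j}
\]
in $A^*(P)$. By (F2), the coefficients of $h^{g-j}$ on the two sides agree.
\end{proof}

\section{Evaluating pseudostable Hodge integrals}

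Integrating the identities of Theorem~\ref{thm:classes} yields Result~\ref{res:main}.

\begin{theorem}\label{thm:integrals}
Let $g+n\geq3$, and set $\hat\lambda_j=\lambda_j+\sum_{k=1}^j\frac{1}{k!}\G^k_*(p_0^*\lambda_{j-k})$. Then every $F\in\Q[x_1,\dots,x_g,y_1,\dots,y_n]$ satisfies
\[
\int_{\M_{g,n}^\ps}F(\lambda_1,\dots,\lambda_g,\psi_1,\dots,\psi_n)=\int_{\M_{g,n}}F(\hat\lambda_1,\dots,\hat\lambda_g,\psi_1,\dots,\psi_n).
\]
\end{theorem}

\begin{proof}
Since $\T$ is proper and birational, $\T_*[\M_{g,n}]=[\M_{g,n}^\ps]$. By the projection formula, the left-hand side is the integral over $\M_{g,n}$ of
\[
F(\T^*\lambda_1,\dots,\T^*\lambda_g,\T^*\psi_1,\dots,\T^*\psi_n).
\]
Theorem~\ref{thm:classes} identifies this class with the integrand on the right.
\end{proof}

\subsection{The linear case}

For completeness, we recall how the second main result of \cite{CGRVW} follows. The dimension count below is theirs.

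\begin{proposition}
If $1\le j\le g$ and $F\in\Q[y_1,\dots,y_n]$, then $\lambda_jF(\psi_1,\dots,\psi_n)$ has the same integral over $\M_{g,n}^\ps$ as over $\M_{g,n}$.
\end{proposition}

\begin{proof}
Only the part of $F$ of degree $3g-3+n-j$ contributes, so we discard the rest. By Theorem~\ref{thm:integrals} and the projection formula, the two integrals differ by the degree of
\[
\sum_{k=1}^j\frac{1}{k!}\,\G^k_*\,p_0^*\big(\lambda_{j-k}F(\psi_1,\dots,\psi_n)\big).
\]
The class in parentheses has codimension $3g-3+n-k$ on $\M_{g-k,n+k}$. That space has dimension $3g-3+n-2k$, so every term vanishes.
\end{proof}

\end{document}
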